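\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}

\title[Multiple poles and soliton resolution for the GI equation]{Multiple poles solutions and soliton resolution without spectral assumptions for the Gerdjikov--Ivanov equation with nonzero boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gerdjikov--Ivanov (GI) equation is studied on every strictly modulationally stable plane wave. Reflectionless solutions are constructed for finitely or infinitely many poles of arbitrary orders, and are proved to be globally regular. The main result is that they describe the long-time behavior of all solutions with smooth data that approach the background rapidly. Each such solution is global and converges, uniformly on the whole line, to a slowly modulated multiple poles solution with the same poles and orders. No assumption is made on the size of the data, the reflection coefficient, the discrete spectrum or the spectral singularities. Moreover, every local long-time limit is reflectionless, and its poles are simple and have one common velocity.
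\end{abstract}

\maketitle

\section{Introduction}

The Gerdjikov--Ivanov (GI) equation
\begin{equation}\label{GI}
iu_t+u_{xx}-iu^2u_x^*+\tfrac12|u|^4u=0
\end{equation}
is one of the gauge equivalent forms of the derivative nonlinear Schr\"odinger (NLS) equation, a model for Alfv\'en waves. We impose the nonzero boundary conditions (NZBCs)
\begin{equation}\label{BC}
u\sim v_\pm e^{i(\kappa x-\Omega t)}\quad(x\to\pm\infty),\qquad |v_\pm|=1,\quad \Omega=\kappa^2+\kappa-\tfrac12,\quad \kappa>\tfrac12 .
\end{equation}
Other amplitudes are reduced to $1$ by scaling. In the frame $y=x-2\kappa t$, small perturbations with wave number $\nu$ have frequencies $\pm\nu\sqrt{\nu^2+2\kappa-1}$. So $\kappa>\frac12$ is the range of strict modulational stability.

For $\kappa=1$, Peng and Chen \cite{PC} solved the Riemann--Hilbert (RH) problem of \eqref{GI} when the reflection coefficient vanishes and the poles are all double or all triple. Zhang and Fan \cite{ZF} treated finitely many poles of higher order, excluding spectral singularities. For the derivative NLS equation with NZBCs and nonzero reflection, Yang, Cheng and Fan \cite{YCF} obtained long-time asymptotics with an error rate. Their result concerns sectors of the $(x,t)$-plane and data with finitely many simple poles and no spectral singularities. An unstable background is studied in \cite{GL}, and local well-posedness with NZBCs in \cite{MT}.

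With zero boundary conditions, Jenkins, Liu, Perry and Sulem proved soliton resolution for generic data \cite{JLPS1} and global existence with arbitrary spectral singularities \cite{JLPS2}. In \cite{JLPS2} they raised the question of how such singularities affect the long-time behavior. For the focusing NLS equation, a single singularity is treated in \cite{Kam} and higher-order poles in \cite{WCF}. Zhou \cite{Zhou} showed that Schwartz data for that equation can have infinitely many poles and infinitely many singularities.

In this work we remove all spectral assumptions for \eqref{GI}, \eqref{BC}. We first extend the formulae of \cite{PC,ZF} to every $\kappa>\frac12$ and to infinitely many poles (Theorem \ref{refl}). We then prove that every solution with smooth, rapidly converging data is asymptotic in $L^\infty(\R)$ to a modulated solution of this kind (Theorem \ref{main}). The modulation is given by the measure in the trace formula, including its singular part.

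The proof uses weak limits in a Hardy space in place of steepest descent. The idea that limit points are reflectionless is modelled on Remling's theorem for Jacobi matrices \cite{Rem}. The use of an analytic transfer matrix near spectral singularities is in the spirit of \cite{Zhou,BM}, and a zero-free sector along the negative spectrum also appears in \cite{BP}. The two main new steps are a uniform bound on the Jost functions (Proposition \ref{hardy}) and a Wronskian argument at stationary points (Step 3 of Proposition \ref{limit}).

Equation \eqref{GI} is the compatibility condition of $\Phi_x=X\Phi$, $\Phi_t=T\Phi$, where \cite{PC,ZF}
\begin{equation}\label{Lax}
\begin{aligned}
X&=-ik^2\sigma_3+kQ-\tfrac i2Q^2\sigma_3,\qquad Q=\begin{pmatrix}0&u\\-u^*&0\end{pmatrix},\quad \sigma_3=\operatorname{diag}(1,-1),\\
T&=-2ik^4\sigma_3+2k^3Q-ik^2Q^2\sigma_3-ikQ_x\sigma_3+\tfrac12(Q_xQ-QQ_x)+\tfrac i4Q^4\sigma_3 .
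\end{aligned}
\end{equation}

Section 2 constructs the scattering data and proves global existence with uniform bounds. Section 3 solves the reflectionless problem. Section 4 proves soliton resolution, and Section 5 concludes.

\section{The construction of the scattering data with NZBCs}

Put $\gamma=\sqrt{2\kappa-1}$, $y=x-2\kappa t$ and $u=v(y,t)e^{i(\kappa x-\Omega t)}$. Then \eqref{GI} becomes
\begin{equation}\label{v}
iv_t+v_{yy}-iv^2v_y^*+\tfrac12(|v|^2-1)(|v|^2-\gamma^2)v=0,\qquad v(y,0)=v_0(y).
\end{equation}
\emph{Our only assumption is that $v_0$ is smooth and that $v_0-v_\pm$ and all its derivatives decay faster than any power as $y\to\pm\infty$.}

The local theory is the standard energy method. The function $\tilde v=v-v_0$ satisfies $\tilde v_t=i\tilde v_{yy}+v^2\tilde v_y^*+f$, where $f$ contains no derivative of $\tilde v$. No derivative is lost, because $\int v^2g_y^*g^*\,dy=-\frac12\int(v^2)_y(g^*)^2dy$. The usual commutator and interpolation inequalities give $\mathcal E_m'\le C_m\mathcal E_m$ for
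\[
\mathcal E_m=1+\|\tilde v\|_{H^m}^2+\|(1+y^2)^{m/2}\tilde v\|_{L^2}^2,\qquad m\ge2,
\]
with $C_m$ depending only on $v_0$ and $\|v\|_{W^{1,\infty}}$. Parabolic regularization and an $L^2$ estimate for differences then give a unique solution with $\tilde v$ in the Schwartz class. It persists as long as $\|v\|_{W^{1,\infty}}$ stays bounded.

We use the classical theory of $H^2$, $H^\infty$ and the Smirnov class $N^+$ of the upper half-plane $\C_+$ \cite{RR}. Besides canonical factorization, we need three facts.
\begin{itemize}
\item A function in $N^+$ with boundary values in $L^2$ or $L^\infty$ lies in $H^2$ or $H^\infty$, respectively.
\item Functions that are locally of class $H^2$ on the two sides of an interval, with equal boundary values, continue each other analytically.
\item For $0\not\equiv f\in N^+$ and $\sigma_0\in\R$, the largest $A$ such that $e^{iA/(\sigma_0-s)}$ divides $f$ in $N^+$ is
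\begin{equation}\label{ord}
\ord_{\sigma_0}f=-\limsup_{\epsilon\downarrow0}\epsilon\log|f(\sigma_0+i\epsilon)| .
\end{equation}
This order is additive on products. We put $\ord_{\sigma_0}0=\infty$.
\end{itemize}

\subsection{Spectral analysis}
Introduce the variable $s$ by
\[
4k^2=\lambda_1\lambda_2,\qquad \lambda_1=\gamma s-1,\qquad \lambda_2=1-\gamma/s,
\]
and set
\[
h=\frac{\lambda_1}{\lambda_2},\quad z=\frac{\lambda_1}{2k},\quad p=\frac{\lambda_1+\lambda_2}4=\frac\gamma4(s-s^{-1}),\quad
\theta=p\Big(y+\frac\gamma2(s+s^{-1})t\Big),\quad J=\begin{pmatrix}0&h\\-1&0\end{pmatrix}.
\]
Then $z^2=h$ and $1+h=\gamma(s^2-1)/(s-\gamma)$. For $\kappa=1$ we have $h=s$, and $z$ is the uniformization variable of \cite{PC}.

Let $\Lambda$ be the closure of $\{\sigma\in\R:h(\sigma)<0\}$ in the Riemann sphere. It consists of $[-\infty,0]$ and, if $\gamma\ne1$, the segment between $\gamma$ and $1/\gamma$. At each endpoint $h$ has a simple zero or pole. Let $Z_1$ be the set of finite endpoints, and let $Z_0\subset\{\pm1\}$ be the zero set of $1+h$.

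For $s\in\C_+$ we have $\im p>0$ and
\begin{equation}\label{c}
\im\theta=(y-c(s)t)\im p,\qquad c(s)=-\gamma\,\frac{\re s}{|s|}\cdot\frac{|s|^2+|s|^{-2}}{|s|+|s|^{-1}} .
\end{equation}
The velocity $c$ is continuous for $s\ne0$, and $c(1/s^*)=c(s)$. Each nonempty level set of $c$ on $\R$ has the form $\{\sigma,1/\sigma\}$.

For functions of $s$ write $f^*(s)=(f(s^*))^*$. For scalars put $f^\flat(s)=f^*(1/s)$. For column vectors put $(\psi_1,\psi_2)^\flat=(\psi_2^\flat,\psi_1^\flat)$ and
\[
\langle E,F\rangle=E_1F_1+hE_2F_2=\det(JE,F).
\]
Note that $h^\flat=1/h$ and $(e^{i\theta})^\flat=e^{i\theta}$.

The substitution $\Phi=e^{i(\kappa x-\Omega t)\sigma_3/2}\operatorname{diag}(-i/z,1)\psi$ turns the Lax pair into
\begin{equation}\label{U}
\psi_y=U\psi,\quad \psi_t=\tilde U\psi,\qquad
U=\frac i2\begin{pmatrix}|v|^2-\frac\gamma2(s+s^{-1})&\lambda_1v\\ \lambda_2v^*&\frac\gamma2(s+s^{-1})-|v|^2\end{pmatrix}.
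\end{equation}
The matrix $\tilde U$ is trace free and polynomial in $s^{\pm1},v,v^*,v_y,v_y^*$. It equals $\frac\gamma2(s+s^{-1})U$ when $v=v_\pm$. In particular, the transfer matrix of \eqref{U} between two points of the $(y,t)$-plane is analytic in $s\ne0$ and has determinant $1$.

\begin{proposition}\label{jost}
There are vector functions $F,E$ with $F\to(v_+,1)$ as $y\to+\infty$ and $E\to(v_-^*,1)$ as $y\to-\infty$, such that $Fe^{i\theta}$ and $JEe^{-i\theta}$ solve \eqref{U}. They are analytic in $\C_+$, continuous on $\overline{\C_+}\cup\{\infty\}$ and smooth up to $\R\setminus\{0\}$. They satisfy
\begin{equation}\label{asy}
F^\flat=v_+^*F,\quad E^\flat=v_-E,\qquad F=(v,1)+O(s^{-1}),\quad E=(v^*,1)+O(s^{-1})\quad(s\to\infty).
\end{equation}
The function $a=\langle E,F\rangle/(1+h)$ is independent of $(y,t)$. On $\R\setminus(Z_0\cup Z_1)$ there is a continuous function $b$, independent of $(y,t)$ and rapidly decreasing at $\infty$, such that
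\begin{gather}
E=aF^*-be^{2i\theta}JF,\qquad F=aE^*+b^*e^{-2i\theta}JE,\label{scat}\\
\langle F^*,F\rangle=\langle E^*,E\rangle=1+h,\qquad |a|^2+h|b|^2=1.\label{unit}
\end{gather}
\end{proposition}

\begin{proof}
Let $U_+$ be $U$ at $v=v_+$. Define $F$ by
\begin{equation}\label{volt}
F(y)=(v_+,1)-\int_y^\infty e^{(y-y')(U_+-ip)}(U-U_+)(y')F(y')\,dy'.
\end{equation}
For $s$ in a compact subset of $\overline{\C_+}\setminus\{0\}$, the exponential and its $s$-derivatives are polynomially bounded in $y'-y$. This gives existence, uniqueness, analyticity and smoothness.

Let $E(y)$ be the function $F(-y)$ of the potential $v^*(-y)$. Then $Ee^{-i\theta}$ solves $\psi_y=U^*\psi$. Since $JU^*=UJ$, the function $JEe^{-i\theta}$ solves $\psi_y=U\psi$, and so does $JF^*e^{-i\theta}$ for real $s$. Applying $\partial_t-\tilde U$ to any of our three solutions gives a solution of the $y$-equation with zero normalization, so all three solve the $t$-equation. The operation $\flat$ preserves solutions of the $y$-equation, and uniqueness gives the symmetries.

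Determinants of pairs of solutions are constant. This gives the first identities in \eqref{unit} and shows that $a$ does not depend on $(y,t)$. Expanding $JEe^{-i\theta}$ in the basis $JF^*e^{-i\theta}$, $Fe^{i\theta}$ gives the first relation in \eqref{scat}. The remaining identities follow from $J^2=-h$ and $\langle F,JF\rangle=0$.

For large $s$ we pass to a system of Zakharov--Shabat type, as is done for zero background in \cite{PS}. Put
\[
\ell=\frac{v^*}{1+h},\quad \nu=\frac{\gamma(1-|v|^2)}{2s},\quad q=\frac i2(|v|^2-1)\Big(1+\frac\gamma s\Big)v-v_y,\quad
F=\begin{pmatrix}1-v\ell&v\\-\ell&1\end{pmatrix}Y .
\]
Direct substitution gives
\[
Y(y)=(0,1)-\int_0^\infty\begin{pmatrix}e^{2ipr}&0\\0&1\end{pmatrix}(NY)(y+r)\,dr,\qquad
N=\begin{pmatrix}-i\nu-q\ell&q\\ \ell_y-2i\nu\ell-q\ell^2&i\nu+q\ell\end{pmatrix}.
\]
In every Schwartz seminorm in $y$, $N_{12}=O(1)$ and the other entries are $O(s^{-1})$. By Gronwall's inequality, $Y$ and each of its $y$-derivatives are bounded uniformly in $s$. One integration by parts gives $Y=(0,1)+O(s^{-1})$. This proves \eqref{asy}, and continuity at $s=0$ follows by symmetry. Finally, letting $y\to-\infty$ in \eqref{scat} gives $(1+h)b^*=-\int_\R e^{2i\theta}(NY)_1dy$. Repeated integration by parts shows that $b$ decreases rapidly.
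\end{proof}

\subsection{Trace formula and theta condition}
By \eqref{asy}, $a(\infty)=1$ and $a^\flat=v_-v_+^*a$, so $a(0)=v_+/v_-$. By \eqref{unit}, $|a|\ge1$ on $\Lambda\setminus Z_0$. At a point of $Z_0$ the function $(1+h)a$ is $C^1$, so $a$ tends either to $\infty$ or to a limit of modulus at least $1$. Hence \emph{$1/a$ is continuous near $\Lambda$} in $\overline{\C_+}\cup\{\infty\}$.

Let $s_n$ be the zeros of $a$ in $\C_+$, with orders $m_n$. They are the poles of the RH problem. The real zeros of $a$ are the spectral singularities, and they form a compact subset of $\R\setminus\Lambda$. The function $a\prod_{e\in Z_0}\frac{s-e}{s+i}$ is bounded, and its canonical factorization gives the trace formula
\begin{equation}\label{trace}
a=B\delta,\qquad B=\prod_n\Big(\frac{s-s_n}{s-s_n^*}\Big)^{m_n},\qquad
\delta=\exp\Big(i\int_\R\frac{\sigma\,d\mu(\sigma)}{\sigma-s}\Big),\qquad
d\mu=-\frac{\log|a(\sigma)|}{\pi\sigma}d\sigma+d\mu_{\rm s}.
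\end{equation}
Here $\mu_{\rm s}\ge0$ is a singular measure carried by the spectral singularities. The signed measure $\mu$ is finite, because $\log|a|$ vanishes rapidly at $0$ and $\infty$. The poles satisfy
\begin{equation}\label{poles}
\{(s_n,m_n)\}\text{ is invariant under }s\mapsto1/s^*,\quad \{s_n\}\text{ has no limit point in }\Lambda,\quad \sum_n m_n\im s_n<\infty .
\end{equation}
It follows that $B^\flat=B/B(0)$. By uniqueness of the factorization, $\mu$ is invariant under $\sigma\mapsto1/\sigma$. Letting $s\to0$ along $i\R_+$ gives the theta condition
\begin{equation}\label{theta}
v_+/v_-=B(0)e^{i\mu(\R)} .
\end{equation}

From now on $f\equiv g$ means that $f-g=O((s-s_n)^{m_n})$ at every pole. The vectors $JE$ and $F$ do not vanish at $s_n$, and $\det(JE,F)\equiv0$. So at $(y,t)=(0,0)$ we have $JE\equiv\beta F$, with $\beta$ analytic and nonzero near each pole. The Taylor coefficients of $\beta$ of order less than $m_n$ are the norming constants. Applying the transfer matrix, and using $(JE)^\flat=-v_-JE/h$, we obtain
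\begin{equation}\label{norm}
JE\equiv\beta e^{2i\theta}F\quad\text{for all }(y,t),\qquad \beta^\flat\equiv-v_+v_-\beta/h .
\end{equation}

\subsection{Uniform bounds and global solutions}
Fix a large integer $K$ and put $G(s)=(s+i)^{-K}\prod_{e\in Z_0\cup Z_1}(s-e)^2$. Let
\[
\varrho=\big(|F_1|^2+|E_1|^2+|h||F_2|^2+|h||E_2|^2\big)\frac{|s-\gamma|^2}{|s+i|^4},\qquad
d\mathfrak m=\frac{|ds|}{|s+i|^2},\qquad I=\int_\Lambda\frac{\varrho}{|a|^2}\,d\mathfrak m .
\]
The integral $I$ is finite for each $(y,t)$. Constants $C$ below do not depend on $(y,t)$.

\begin{proposition}\label{hardy}
We have $I\le C$ and $\|GF\|_{H^2}+\|GE\|_{H^2}\le C$.
\end{proposition}

\begin{proof}
On $\R\setminus\Lambda$ we have $h>0$, and \eqref{unit} gives $\varrho\le C$. On $\Lambda$, \eqref{scat} gives
\[
\frac{E_1F_1-hE_2F_2}{a}=|F_1|^2+|h||F_2|^2-2h\frac bae^{2i\theta}F_1F_2 .
\]
Since $|h||b/a|^2=1-|a|^{-2}$ and $1-\sqrt{1-|a|^{-2}}\ge\frac12|a|^{-2}$, the real part is at least $(|F_1|^2+|h||F_2|^2)/(2|a|^2)$. The second relation in \eqref{scat} gives the same bound with $E$ in place of $F$. Therefore
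\[
I\le4\re\int_\Lambda\frac{E_1F_1-hE_2F_2}{a}\,\frac{(s-\gamma)^2}{(1+s^2)^3}\,ds .
\]
Deform each component of $\Lambda$ into a ray or circular arc in $\C_+$ with the same endpoints. Choose the angle with $\Lambda$ so small that $1/a$ is bounded, and $s\ne i$, in the closed region swept out. Call the new contour $\Gamma$. Cauchy's theorem gives
\begin{equation}\label{I1}
I\le C\int_\Gamma\varrho\,d\mathfrak m .
\end{equation}

Let $\omega_s$ be harmonic measure at $s\in\Gamma$, and put $\omega=\omega_s(\Lambda)$. Since $\Gamma$ leaves $\Lambda$ at a positive angle, $\omega\le\omega_0<1$ on $\Gamma$. Also $d\omega_s\le C\,d\mathfrak m/\varepsilon(s)$, where $\varepsilon(s)=\im s/|s+i|^2$. The integral $\int_\Lambda\log|a|\,d\omega_s$ is bounded on $\Gamma$, because $\Gamma$ stays away from $Z_0$.

The function $\varrho$ is a sum of squared moduli of bounded analytic functions. So $\log\varrho$ is bounded by its Poisson integral, and Jensen's inequality gives
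\[
\log\varrho(s)\le C+\int_\Lambda\log\frac{\varrho}{|a|^2}\,d\omega_s\le C+\omega\log\frac{CI}{\omega\,\varepsilon(s)} .
\]
Thus $\varrho\le C(1+I/\varepsilon)^{\omega_0}$ on $\Gamma$. Since $\int_\Gamma\varepsilon^{-\omega_0}d\mathfrak m<\infty$, inequality \eqref{I1} yields $I\le C(1+I)^{\omega_0}$. Hence $I\le C$.

The zeros of $G$ absorb the singularities of $a$ at $Z_0$ and those of the weights at $Z_1$. So the $H^2$ bound follows from $I\le C$ on $\Lambda$ and from \eqref{unit} elsewhere.
\end{proof}

It follows that
\begin{equation}\label{pt}
|F|+|E|\le C|G(s)|^{-1}(\im s)^{-1/2}.
\end{equation}
By \eqref{unit} and the Poisson formula for $GF$ and $GE$, the functions $F,E$ are also uniformly bounded on every closed half-disc whose diameter lies in $\R\setminus\Lambda$.

\begin{proposition}\label{global}
The solution of \eqref{v} is global, $|v|+|v_y|\le C$, and for all large $r$
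\begin{equation}\label{rec}
|F(y,t;ir)-(v(y,t),1)|\le C/r .
\end{equation}
\end{proposition}

\begin{proof}
Fix a large $R$ such that $a\ne0$ for $|s|\ge R$. In this region let $\mathcal F$ equal $F$ above $\R$ and $E^*/a^*$ below $\R$. It tends to $(v,1)$ at infinity. By \eqref{scat}, its jump is $(b^*/a^*)e^{-2i\theta}JF^*$. For $r\ge2R$, Cauchy's formula gives
\[
|F(ir)-(v,1)|\le\frac Cr\Big(\int_{|\sigma|>R}|b||JF^*|\,d\sigma+\oint_{|s|=R}|\mathcal F||ds|\Big).
\]
The first integral is bounded by Proposition \ref{hardy} and the decay of $b$, and the second by \eqref{pt}. This proves \eqref{rec}, and the choice $r=2R$ bounds $v$. By \eqref{U},
\[
\partial_yF_1=\tfrac i2\big[(|v|^2-1)F_1-\lambda_1(F_1-vF_2)\big].
\]
By \eqref{rec} this is bounded at $s=ir$, uniformly in $r$. Letting $r\to\infty$ bounds the Lipschitz constant of $v$. So the solution exists for all $t\ge0$. Negative times follow from the symmetry $v(y,t)\mapsto v^*(-y,-t)$.
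\end{proof}

\section{The solution of the GI equation under NZBCs with poles of any order and number}

\subsection{The reflectionless Riemann--Hilbert problem}
In this section $B$ is any product as in \eqref{trace} whose zeros satisfy \eqref{poles}, and $|w|=1$. Let $\cR(B,w)$ be the set of vector functions $F\in H^\infty$ such that $E:=BF^*$, defined a.e.\ on $\R$, also lies in $H^\infty$, and
\[
\langle E,F\rangle=(1+h)B,\qquad F^\flat=w^*F,\qquad F_2(\infty)=1 .
\]
The last condition makes sense because the relation $F=BE^*$ continues $F$ analytically to a neighborhood of $\Lambda$. On $\R$ the first condition reads $|F_1|^2+h|F_2|^2=1+h$.

We call $(B,w,\beta)$ \emph{admissible} if $\beta$ is analytic and nonzero near each $s_n$ and
\begin{equation}\label{adm}
\beta^\flat\equiv-\frac{w^2\beta}{B(0)h}.
\end{equation}

\medskip\noindent\textbf{Riemann--Hilbert Problem 1.} \emph{Given admissible data and $(y,t)\in\R^2$, find $F\in\cR(B,w)$ such that $JE\equiv\beta e^{2i\theta}F$.}

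\begin{lemma}\label{comp}
Let $B_j$ be subproducts of $B$ satisfying \eqref{poles}, and let $F^{(j)}\in\cR(B_j,w_j)$. Then $F^{(j)}$ and $E^{(j)}$ are bounded on $\C_+$ and on a fixed neighborhood of $\Lambda$, by a constant that depends only on $B$ and $\gamma$. If $B_j\to B$ and $w_j\to w$, then a subsequence converges to an element of $\cR(B,w)$, locally uniformly on $\C_+$ and near $\Lambda$.
\end{lemma}

\begin{proof}
The proof of Proposition \ref{hardy} applies with $a=B_j$ and $b=0$. Its constants are uniform because $|B_j|\ge|B|$ in $\C_+$. So \eqref{pt} holds, and by $F=B_jE^*$ a bound of the same type holds just below $\Lambda$. The logarithm of this bound is locally integrable on the sphere. Subharmonicity of $\log|F|$ then gives a uniform bound near $\Lambda$, and the same holds for $E$. On the rest of $\R$, $h$ lies between two positive constants, so $|F|=|E|$ is bounded there. This bounds the $H^\infty$ norms.

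Take a weak-$*$ convergent subsequence. The unimodular functions $B_j$ converge weakly to the unimodular function $B$, hence strongly in $L^2_{\rm loc}$. So $E=BF^*$ holds in the limit. The other conditions pass to locally uniform limits.
\end{proof}

\begin{lemma}\label{uniq}
If $F,\hat F\in\cR(B,w)$ and $JE\,\hat F^{\mathsf T}\equiv F\,(J\hat E)^{\mathsf T}$, then $F=\hat F$.
\end{lemma}

\begin{proof}
By the off-diagonal entries of the hypothesis, the functions
\[
K_1=(hE_2\hat F_2+F_1\hat E_1)/B,\qquad K_2=(E_1\hat F_1+hF_2\hat E_2)/B
\]
are analytic in $\C_+$. Division by a Blaschke product preserves $H^\infty$, so both are $O(1+|h|)$. On $\R$ we have $K_1=hF_2^*\hat F_2+F_1\hat F_1^*=K_2^*$. Hence $K_1$ is rational, with at most simple poles at the poles of $h$.

On $Z_0$ we have $h=-1$, $F_1=wF_2^*$ and $\hat F_1^*=w^*\hat F_2$, so $K_1=0$ there. Thus $K_1/(1+h)$ is constant, and its value at $\infty$ is $1$. On $\R\setminus\Lambda$, where $h>0$, we conclude that
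\[
|F_1-\hat F_1|^2+h|F_2-\hat F_2|^2=2(1+h)-2\re K_1=0.\qedhere
\]
\end{proof}

\subsection{Multiple poles soliton solutions with NZBCs}
When $d=\sum_n m_n$ is finite, put
\[
\Delta(s)=\prod_n(s-s_n)^{m_n},\qquad f_l(s)=hs^l-\frac{w}{\Delta(0)}\beta e^{2i\theta}s^{d-l}\quad(0\le l\le d).
\]
Let $D(g_1,\dots,g_d)$ be the $d\times d$ determinant with rows $(\partial_s^rg_1(s_n),\dots,\partial_s^rg_d(s_n))$, $0\le r<m_n$.

\begin{theorem}\label{refl}
RH Problem 1 has a unique solution for every $(y,t)\in\R^2$. The function $V(y,t)=F_1(y,t;\infty)$ is a smooth bounded solution of \eqref{v}. It tends to $w$ as $y\to+\infty$ and to $w/B(0)$ as $y\to-\infty$. If $d<\infty$, then
\begin{equation}\label{det}
V=\frac{w}{\prod_ns_n^{m_n}}\,\frac{D(f_1,\dots,f_d)}{D(f_0,\dots,f_{d-1})},
\end{equation}
and the denominator never vanishes. If $d=\infty$, then $V$ is a $C^\infty_{\rm loc}$ limit of solutions \eqref{det}.
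\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{uniq}.

\emph{Finitely many poles.} For $P=\sum_{l=0}^dx_ls^l$ put
\[
F_2=\frac{P^*}{\Delta^*},\qquad F_1=wF_2^\flat=\frac{ws^dP(1/s)}{\Delta(0)\Delta^*},\qquad E=BF^* .
\]
The first component of the pole condition is $\sum_lx_lf_l\equiv0$. By \eqref{adm}, the vector $\zeta=JE-\beta e^{2i\theta}F$ satisfies $\zeta^\flat\equiv-w\zeta/(B(0)h)$. So the first component implies the second.

Suppose that the pole condition holds. Then $\langle F^*,F\rangle=\det(JE,F)/B$ has no poles in $\C_+$. It is real on $\R$, so it has no poles below $\R$ either. It vanishes on $Z_0$, as in Lemma \ref{uniq}. Hence it equals $|x_d|^2(1+h)$. If $x_d=0$, positivity on $\R\setminus\Lambda$ forces $P=0$. Therefore $D(f_0,\dots,f_{d-1})\ne0$, and $x_d=1$ gives the solution. Since $V=wx_0/\Delta(0)$, Cramer's rule gives \eqref{det}.

\emph{The equation.} We use the usual dressing argument. Put $\alpha=F_2e^{i\theta}$, $\eta=F_1e^{i\theta}$ and
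\[
\Psi=\begin{pmatrix}\alpha^*&-i\eta/z\\-i\eta^*/z&\alpha\end{pmatrix},\qquad \det\Psi=1+\frac1h .
\]
Let a dot denote $\partial_y$ or $\partial_t$. The trace free matrix $\dot\Psi\Psi^{-1}$ has $(1,1)$, $(1,2)$ and $(2,1)$ entries
\[
\frac{\lambda_1\dot\alpha^*\alpha+\lambda_2\dot\eta\eta^*}{4p},\qquad
2ik\,\frac{\dot\alpha^*\eta-\dot\eta\alpha^*}{4p},\qquad
2ik\,\frac{\dot\alpha\eta^*-\dot\eta^*\alpha}{4p}.
\]
The three numerators are rational in $s$. They have no poles at $s_n$, because $hB\alpha^*\equiv\beta\eta$ and $B\eta^*\equiv-\beta\alpha$. They are odd under $s\mapsto1/s$, because $\alpha(1/s)=w\eta^*$, $\eta(1/s)=w\alpha^*$ and $\lambda_1(1/s)=-\lambda_2$. So they have no poles at $s_n^*$ and vanish at $\pm1$. The three fractions are therefore polynomials in $s+s^{-1}$, that is, in $k^2$.

Put $\Phi=e^{i(\kappa x-\Omega t)\sigma_3/2}\Psi$. We have shown that $\Phi_x\Phi^{-1}$ and $\Phi_t\Phi^{-1}$ are polynomials in $k$. As $s\to\infty$, we have $z\sim2k$ and $\theta=k^2x+2k^4t+\frac12(\kappa x-\Omega t)+O(k^{-2})$. Hence $\Phi=Me^{-i(k^2x+2k^4t)\sigma_3}$, where $M$ is analytic at $k=\infty$, equals the identity there, and satisfies $M(-k)=\sigma_3M(k)\sigma_3$. The two polynomials are thus the polynomial parts of $-ik^2R$ and $-2ik^4R$, where
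\[
R=M\sigma_3M^{-1}=\sigma_3+\sum_{l\ge1}R_lk^{-l}.
\]
Here $R_1=iQ$ with $u=Ve^{i(\kappa x-\Omega t)}$. Parity and the identities $R^2=1$, $R_x=[\Phi_x\Phi^{-1},R]$ give
\[
R_2=\tfrac12Q^2\sigma_3,\qquad R_3=\tfrac12Q_x\sigma_3,\qquad R_4=\tfrac i4(Q_xQ-QQ_x)-\tfrac18Q^4\sigma_3 .
\]
So the polynomials are $X$ and $T$ of \eqref{Lax}, and $u$ solves \eqref{GI}. Boundedness follows from Lemma \ref{comp}.

\emph{Infinitely many poles.} Exhaust the poles by finite symmetric sets, with products $B_j$. Choose $w_j\to w$ with $w_j^2/B_j(0)=w^2/B(0)$, so that $(B_j,w_j,\beta)$ is admissible. By Lemmas \ref{comp} and \ref{uniq}, the solutions $F^{(j)}$ converge to a solution of RH Problem 1.

Each Taylor coefficient of $F^{(j)}$ at $s=\infty$ is bounded uniformly in $j,y,t$. By \eqref{U}, its derivatives in $y$ and $t$ are polynomials in finitely many of these coefficients and their conjugates. So all derivatives of $V^{(j)}$ are uniformly bounded, and $V^{(j)}\to V$ in $C^\infty_{\rm loc}$.

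\emph{Boundary values.} By \eqref{c}, any limit of $F$ as $y\to+\infty$ has $E\equiv0$. By Lemma \ref{uniq} it equals $(w,1)\in\cR(B,w)$. Similarly, any limit as $y\to-\infty$ has $F\equiv0$ and equals $B\cdot(w/B(0),1)$.
\end{proof}

If $b=0$ in Section 2, then $a=B$ is a finite product and the Jost function solves RH Problem 1. So \eqref{det} contains every reflectionless solution with data in our class. The double and triple poles solutions of \cite[Theorems 6.1 and 7.1]{PC} correspond to $\gamma=1$ with all $m_n=2$ or all $m_n=3$. In those cases $d$ is half the size of the linear systems in \cite{PC}.

As an example, take one simple pole $s_1$ with $|s_1|=1$. Then
\[
V=w\,\frac{1+s_1^{-2}g}{1+g},\qquad g=\frac{w\beta e^{2i\theta}}{h}\Big|_{s=s_1},
\]
and \eqref{adm} says that $(\gamma-s_1^*)g$ is real. Its two signs give a bright and a dark soliton of velocity $-\gamma\re s_1$. Their amplitudes at $|g|=1$ are $\big|\gamma\pm|\gamma s_1-1|\big|$.

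\section{The solution of the GI equation under NZBCs with arbitrary initial data}

We return to the solution $v$ of Section 2, with Jost functions $F,E$ and data $B,\mu,\beta$.

For $0\le\tau\le|\mu|(\R)$, let $\chi_\tau$ be a function on $\R$ that equals $1$ on $\{c>\xi\}$, a constant in $[0,1]$ on $\{c=\xi\}$, and $0$ on $\{c<\xi\}$. Here $\xi\in[-\infty,\infty]$ and the constant are chosen so that $\int\chi_\tau\,d|\mu|=\tau$. These functions are ordered, so $\|\chi_\tau-\chi_{\tau'}\|_{L^1(|\mu|)}=|\tau-\tau'|$. Define
\[
\delta_\tau(s)=\exp\Big(i\int\frac{\sigma\chi_\tau\,d\mu}{\sigma-s}\Big),\qquad \varphi_\tau=\int\chi_\tau\,d\mu .
\]
Thus $\delta_\tau$ accounts for the radiation that is faster than $\xi$. The symmetry of $\mu$ gives $\delta_\tau^\flat=e^{-i\varphi_\tau}\delta_\tau$. By \eqref{theta} and \eqref{norm}, the data
\begin{equation}\label{mod}
\big(B,\ v_+e^{-i\varphi_\tau},\ \beta\delta_\tau^2/\delta\big)
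\end{equation}
are admissible. Let $F^\tau$ and $V_\tau$ be the corresponding functions of Theorem \ref{refl}. By Lemmas \ref{comp} and \ref{uniq}, they depend continuously on $\tau$.

\subsection{Long-time limits of the Jost functions}
A subscript $j$ will denote evaluation at $(y_j,t_j)$.

\begin{proposition}\label{limit}
Let $t_j\to+\infty$ and $y_j/t_j\to\xi\in[-\infty,\infty]$. Then there are a subsequence, a number $\tau$ with
\begin{equation}\label{range}
|\mu|\{c>\xi\}\le\tau\le|\mu|\{c\ge\xi\},
\end{equation}
and $\tilde F\in\cR(B,v_+e^{-i\varphi_\tau})$ such that $F_j\to\delta_\tau\tilde F$ and $E_j\to(\delta/\delta_\tau)\tilde E$ locally uniformly in $\C_+$, and $v(y_j,t_j)\to\tilde F_1(\infty)$.
\end{proposition}

\begin{proof}
By Propositions \ref{hardy} and \ref{global}, we may assume that $GF_j\rightharpoonup GF_\infty$ and $GE_j\rightharpoonup GE_\infty$ in $H^2$, and that $v(y_j,t_j)\to v_\infty$. The convergence is locally uniform in $\C_+$. Together with \eqref{rec} this gives
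\begin{equation}\label{inf}
\langle E_\infty,F_\infty\rangle=(1+h)a,\qquad F_\infty^\flat=v_+^*F_\infty,\qquad \lim_{r\to\infty}F_\infty(ir)=(v_\infty,1).
\end{equation}

\emph{Step 1: the oscillating terms disappear.} Take a compact interval in $\{c<\xi\}\setminus(Z_0\cup Z_1)$ and a polynomial $P$. Deform the integral of $Pe^{2i\theta_j}F_j$ over this interval to the other three sides of a thin rectangle on which $c<\xi$. There $e^{2i\theta_j}\to0$ boundedly by \eqref{c}. So the integral tends to $0$, by \eqref{pt} and dominated convergence.

Since $F_j$ is bounded in $L^2$ on the interval, $e^{2i\theta_j}F_j\rightharpoonup0$ there. In the same way $e^{-2i\theta_j}E_j\rightharpoonup0$ where $c>\xi$. Now \eqref{scat} gives, almost everywhere,
\begin{equation}\label{bd}
E_\infty=aF_\infty^*\quad\text{on }\{c<\xi\},\qquad F_\infty=aE_\infty^*\quad\text{on }\{c>\xi\}.
\end{equation}

\emph{Step 2: the singular factor away from stationary points.} Let $\sigma_0$ be a real zero of $a$. At $(y,t)=(0,0)$ and $s=\sigma_0$, the vectors $JE$ and $F$ are proportional, and they are nonzero by \eqref{unit}. Let $\beta_0(s)$ be the quotient of two corresponding components that do not vanish there. On a small half-disc $\cD$ centered at $\sigma_0$, both $\beta_0$ and $1/\beta_0$ are bounded. Since $\det(JE,F)=(1+h)a$, the vector $JE-\beta_0F$ is $a$ times a bounded vector. The transfer matrix then gives
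\begin{equation}\label{div}
JE_j-\beta_0e^{2i\theta_j}F_j\in aH^\infty(\cD)\qquad\text{for each }j .
\end{equation}
Recall that $F_j$ and $E_j$ are uniformly bounded on $\cD$.

Suppose that $c(\sigma_0)<\xi$, and shrink $\cD$ so that $c<\xi$ on its closure. Let $S$ be the singular inner factor of $a$ that comes from the middle half of the diameter. Divide the vector \eqref{div} by $S$. The quotient lies in $H^\infty(\cD)$. Its boundary values are bounded uniformly in $j$, because $|S|=1$ a.e.\ on the diameter and $|S|$ is bounded below on the semicircle. Letting $j\to\infty$ gives $E_\infty/S\in H^\infty(\cD)$.

If $c(\sigma_0)>\xi$, first multiply \eqref{div} by $e^{-2i\theta_j}$. The same argument gives $F_\infty/S\in H^\infty(\cD)$. By a covering argument, the inner factor of $\mu_{\rm s}|_{\{c<\xi\}}$ divides $E_\infty$, and that of $\mu_{\rm s}|_{\{c>\xi\}}$ divides $F_\infty$.

\emph{Step 3: an atom at a stationary point.} Suppose that $c(\sigma_0)=\xi$ and $A=\sigma_0\mu(\{\sigma_0\})>0$. Put $S=e^{iA/(\sigma_0-s)}$. Let $A_F$ and $A_E$ be the smallest orders \eqref{ord} of the components of $F_\infty$ and $E_\infty$. By \eqref{inf}, $A_F+A_E\le A$. We prove equality.

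Choose a linear form $L$ on $\C^2$ with $\ord_{\sigma_0}LF_\infty=A_F$ and $\ord_{\sigma_0}LJE_\infty=A_E$. Only two proper subspaces of forms are excluded. Put
\[
f_j=\beta_0LF_j,\qquad g_j=LJE_j,\qquad \zeta_j=g_j-e^{2i\theta_j}f_j .
\]
With primes denoting $\partial_s$, we have the identity
\begin{equation}\label{W}
W_j:=f_jg_j'-f_j'g_j-2i\theta_j'f_jg_j=f_j\zeta_j'-f_j'\zeta_j-2i\theta_j'f_j\zeta_j .
\end{equation}
Let $\cD_0\subset\cD$ be a small disc tangent to $\R$ at $\sigma_0$. In it $|s-\sigma_0|^2\le C\im s$, and $|S|$ is constant on $\partial\cD_0\setminus\{\sigma_0\}$.

By \eqref{div}, $\zeta_j\in SH^\infty(\cD)$. The second form of $W_j$ and Cauchy's estimates show that $(s-\sigma_0)^2W_j/S$ is bounded on $\cD_0$ for each $j$. The first form shows that its modulus is at most $Ct_j$ on $\partial\cD_0\setminus\{\sigma_0\}$. By the maximum principle, this bound holds in $\cD_0$.

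Now $\theta_j/t_j\to\vartheta:=\theta(\xi,1;s)$. Dividing by $t_j$ and passing to the limit, we obtain
\[
|(s-\sigma_0)^2\vartheta'f_\infty g_\infty|\le C|S|\qquad\text{in }\cD_0 .
\]
Since $\vartheta'$ is a nonzero rational function, \eqref{ord} gives $A_F+A_E\ge A$.

By the symmetry in \eqref{inf}, the ratio $A_F/A$ is the same at $\sigma_0$ and $1/\sigma_0$. Take this ratio as the value of $\chi_\tau$ on $\{c=\xi\}$. If there is no such atom, take any value. This defines $\tau$, and \eqref{range} holds.

\emph{Step 4: identification of the limit.} By Steps 2 and 3, the functions
\[
\tilde F=F_\infty/\delta_\tau,\qquad \tilde E=\delta_\tau E_\infty/\delta
\]
lie in $N^+$. Almost everywhere, $|\delta_\tau|=1$ on $\{c<\xi\}$ and $|\delta_\tau|=|\delta|=|a|$ on $\{c>\xi\}$. So both relations in \eqref{bd} become $\tilde E=B\tilde F^*$. By \eqref{inf}, $\langle\tilde E,\tilde F\rangle=(1+h)B$, and hence
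\begin{equation}\label{tu}
|\tilde F_1|^2+h|\tilde F_2|^2=1+h\qquad\text{a.e.\ on }\R .
\end{equation}
On $\Lambda$, the common modulus $|\tilde F|=|\tilde E|$ equals $|F_\infty|/|a|$ or $|E_\infty|/|a|$, and the bound $I\le C$ passes to weak limits. Let $G_1$ be $G$ without its factors from $Z_0$. Then $G_1\tilde F$ and $G_1\tilde E$ have boundary values in $L^2$, so they lie in $H^2$.

The relation $\tilde F=B\tilde E^*$ now continues $\tilde F$ to a neighborhood of $\Lambda$, apart from the endpoints. At an endpoint the $H^2$ bounds allow at most a pole. But \eqref{tu} gives $|\tilde F|^2\le2+h+1/h$ on the side where $h>0$, and this excludes a pole. Hence $\tilde F$ and $\tilde E$ are bounded on $\R$ and lie in $H^\infty$. Finally, \eqref{inf} gives $\tilde F^\flat=(v_+e^{-i\varphi_\tau})^*\tilde F$ and $\tilde F(\infty)=(v_\infty,1)$.
\end{proof}

The next lemma shows that the limit determines $\tau$.

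\begin{lemma}\label{tau}
Let $\tilde F\in\cR(B,w)$ and $\hat F\in\cR(B,\hat w)$. Let $\Pi(s)$ be an invertible matrix, analytic for $s\ne0$, that preserves the form $|\psi_1|^2+h|\psi_2|^2$ for real $s$. If $\delta_\tau\tilde F=\delta_{\tau'}\Pi\hat F$, then $\tau=\tau'$.
\end{lemma}

\begin{proof}
By symmetry we may assume $\tau'\ge\tau$. Evaluating the form shows that $S=\delta_{\tau'}/\delta_\tau$ is unimodular a.e.\ on $\R$. So $(\chi_{\tau'}-\chi_\tau)\mu$ is a part of $\mu_{\rm s}$, and $S$ is a singular inner function. The function $(1+h)B/S=\langle\tilde E,\Pi\hat F\rangle$ is bounded near the support of $\mu_{\rm s}$. Thus $S$ divides the Blaschke product $B$. Hence $S=1$ and $\tau=\tau'$.
\end{proof}

\subsection{Soliton resolution with NZBCs}
Put $\tau_n=|\mu|\{c>c(s_n)\}$. Let $V$ be the solution of Theorem \ref{refl} with the data
\begin{equation}\label{fixed}
(B,v_+,\beta^\infty),\qquad \beta^\infty=e^{-i\varphi_{\tau_n}}\beta\delta_{\tau_n}^2/\delta\quad\text{near }s_n .
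\end{equation}
These data are admissible, because the data \eqref{mod} are admissible and $c(1/s_n^*)=c(s_n)$.

\begin{theorem}\label{main}
Let $\kappa>\frac12$. Let $v_0$ be any smooth function such that $v_0-v_\pm$ and all its derivatives decay rapidly as $y\to\pm\infty$. Then the solution $v$ of \eqref{v} is global, and there is a function $\tau(y,t)\in[0,|\mu|(\R)]$ with the following properties.
\begin{enumerate}
\item[(i)] As $t\to+\infty$,
\[
\sup_{y\in\R}\big|v(y,t)-V_{\tau(y,t)}(y,t)\big|\to0 .
\]
\item[(ii)] Let $t_j\to+\infty$ and $y_j/t_j\to\xi\in[-\infty,\infty]$. Every limit point of $\tau(y_j,t_j)$ satisfies \eqref{range}, and $\tau(y_j+y,t_j+t)-\tau(y_j,t_j)\to0$ locally uniformly in $(y,t)$.
\item[(iii)] If $\mu$ has no atom whose velocity equals one of the $c(s_n)$, then a single exact solution suffices:
\[
\sup_{y\in\R}\big|v(y,t)-e^{-i\varphi_{\tau(y,t)}}V(y,t)\big|\to0 .
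\]
\item[(iv)] For every sequence as in {\rm(ii)}, a subsequence of $v(y_j+y,t_j+t)$ converges locally uniformly to a solution from Theorem \ref{refl}. The poles of this limit, if any, are simple and lie in $\{s_n:c(s_n)=\xi\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Global existence is Proposition \ref{global}. Define $\tau(y,t)$ as a minimizer of the continuous function
\[
\tau\mapsto\max_{|s-2i|\le1}|F(y,t;s)-\delta_\tau(s)F^\tau(y,t;s)| .
\]
Every sequence $(y_j,t_j)$ with $t_j\to+\infty$ has a subsequence as in Proposition \ref{limit}. It suffices to argue along such subsequences. Let $\tau$ and $\tilde F$ be given by that proposition.

(i) We first show that
\begin{equation}\label{claim}
\tau^{(j)}\to\tau\quad\Longrightarrow\quad \hat F_j:=F^{\tau^{(j)}}(y_j,t_j)\to\tilde F\quad\text{in }\C_+\text{ and near }\Lambda .
\end{equation}
By Lemma \ref{comp}, the sequence $\hat F_j$ is precompact and each limit point $\hat F$ lies in $\cR(B,v_+e^{-i\varphi_\tau})$. Eliminating $\beta e^{2i\theta_j}$ between \eqref{norm} and the pole condition for \eqref{mod} gives
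\begin{equation}\label{cross}
r_j\,JE_j\,\hat F_j^{\mathsf T}\equiv F_j\,(J\hat E_j)^{\mathsf T},\qquad r_j=\delta_{\tau^{(j)}}^2/\delta .
\end{equation}
In the limit, $J\tilde E\,\hat F^{\mathsf T}\equiv\tilde F\,(J\hat E)^{\mathsf T}$. Lemma \ref{uniq} gives $\hat F=\tilde F$, which proves \eqref{claim}.

With $\tau^{(j)}=\tau$, \eqref{claim} shows that the minimum defining $\tau(y_j,t_j)$ tends to $0$. Let $\tau'$ be a limit point of $\tau(y_j,t_j)$. By Lemma \ref{comp}, $\delta_\tau\tilde F=\delta_{\tau'}\hat F$ for some $\hat F\in\cR(B,v_+e^{-i\varphi_{\tau'}})$. Lemma \ref{tau} gives $\tau'=\tau$, so $\tau(y_j,t_j)\to\tau$. Evaluating \eqref{claim} at $s=\infty$, we find
\[
V_{\tau(y_j,t_j)}(y_j,t_j)\to\tilde F_1(\infty)=\lim v(y_j,t_j).
\]
Since the sequence was arbitrary, (i) follows.

(ii) The first statement follows from $\tau(y_j,t_j)\to\tau$. Let $\Pi_j(y,t;s)$ be the transfer matrix from $(y_j,t_j)$ to $(y_j+y,t_j+t)$. Since $v$ and $v_y$ are bounded, a subsequence converges to some $\Pi$, locally uniformly in $(y,t)$ and $s\ne0$. For real $s$ these matrices preserve $|\psi_1|^2+h|\psi_2|^2$, because the basis $Fe^{i\theta}$, $JF^*e^{-i\theta}$ has a constant Gram matrix.

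Apply Proposition \ref{limit} also to a sequence shifted by amounts that converge to some $(y,t)$. Its Jost functions tend to $e^{-i\theta}\Pi\delta_\tau\tilde F$. By Lemma \ref{tau}, it has the same value of $\tau$. This proves (ii).

(iii) Let $F^V$ solve RH Problem 1 for \eqref{fixed}, and now put $\hat F_j=\operatorname{diag}(e^{-i\varphi_\tau},1)F^V(y_j,t_j)$. Then $\hat F_j\in\cR(B,v_+e^{-i\varphi_\tau})$, and it satisfies the pole condition with $e^{i\varphi_\tau}\beta^\infty$. Let $\hat F$ be a limit point. We check the hypothesis of Lemma \ref{uniq} for $\tilde F$ and $\hat F$ at each $s_n$.

If $c(s_n)=\xi$, then $\tau=\tau_n$ by \eqref{range} and the assumption on atoms. So \eqref{cross} holds at $s_n$ with $r_j=\delta_\tau^2/\delta$, and we conclude as before. If $c(s_n)<\xi$, then $e^{2i\theta_j}\to0$ near $s_n$, so $\tilde E$ and $\hat E$ both vanish to order $m_n$. If $c(s_n)>\xi$, the same is true of $\tilde F$ and $\hat F$. Hence $\hat F=\tilde F$, and evaluation at $s=\infty$ proves (iii).

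(iv) By the proof of (ii), $F(y_j+y,t_j+t)\to\delta_\tau\tilde F(y,t)$ with $\tilde F(y,t)\in\cR(B,v_+e^{-i\varphi_\tau})$ and
\begin{equation}\label{prop}
\tilde F(y,t)e^{i\theta}=\Pi\tilde F(0,0),\qquad J\tilde E(y,t)e^{-i\theta}=\Pi J\tilde E(0,0).
\end{equation}
By \eqref{rec}, $v(y_j+y,t_j+t)\to\tilde F_1(y,t;\infty)$ locally uniformly.

Let $e_n$ and $e_n'$ be the orders of vanishing of $\tilde F$ and $\tilde E$ at $s_n$. By \eqref{prop}, they do not depend on $(y,t)$. Since $\langle\tilde E,\tilde F\rangle=(1+h)B$, we have $e_n+e_n'\le m_n$. If $c(s_n)\ne\xi$, equality holds by the argument in (iii).

Suppose that $c(s_n)=\xi$. We claim that $\vartheta'(s_n)\ne0$. Otherwise $\Sigma=s_n+s_n^{-1}$ solves $\gamma\Sigma^2+\xi\Sigma-2\gamma=0$ and is therefore real. Then $|s_n|=1$ and $\xi=c(s_n)=-\gamma\Sigma/2$. This forces $\Sigma^2=4$, which is impossible in $\C_+$.

Now use \eqref{W} near $s_n$, with $\beta$ in place of $\beta_0$ and a generic $L$. By \eqref{norm}, $W_j$ vanishes to order $m_n-1$. So does its scaled limit $\lim W_j/t_j=-2i\vartheta'f_\infty g_\infty$. Hence $e_n+e_n'\ge m_n-1$.

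Let $B_F$ and $B_E$ be the subproducts of $B$ with orders $e_n$ and $e_n'$. They satisfy \eqref{poles} by the $\flat$ symmetry. The product $B'=B/(B_FB_E)$ has only simple zeros, all of velocity $\xi$. The function $F'=\tilde F/B_F$ lies in $\cR(B',w')$ with $w'=v_+e^{-i\varphi_\tau}/B_F(0)$, and its partner is $E'=\tilde E/B_E$.

At each zero of $B'$, the vectors $JE'$ and $F'$ are nonzero and proportional. By \eqref{prop}, their ratio is $\beta'e^{2i\theta}$ with $\beta'$ independent of $(y,t)$, and the $\flat$ symmetry gives \eqref{adm}. So $F'$ solves RH Problem 1 for $(B',w',\beta')$. Since $F_1'(\infty)=\tilde F_1(\infty)$, this proves (iv).
\end{proof}

For exponentially converging data everything is explicit, while poles of any order and spectral singularities are still allowed.

\begin{corollary}
Suppose in addition that $v_0-v_\pm=O(e^{-\epsilon|y|})$ as $y\to\pm\infty$ for some $\epsilon>0$, or more generally that $a$ has no real zero of infinite order. Then the number of poles is finite, $V$ is the determinant quotient \eqref{det} with the data \eqref{fixed}, and
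\[
\lim_{t\to+\infty}\ \sup_{y\in\R}\Big|v(y,t)-\exp\Big(\frac i\pi\int_{c(\sigma)>y/t}\frac{\log|a(\sigma)|}{\sigma}\,d\sigma\Big)V(y,t)\Big|=0 .
\]
\end{corollary}

\begin{proof}
For exponentially converging data, \eqref{volt} continues $a$ analytically across $\R\setminus\Lambda$, so its real zeros have finite order. By Taylor's formula, a real zero of finite order is isolated among the zeros in $\overline{\C_+}$, and by \eqref{ord} it carries no atom. Hence $d<\infty$ and $\mu_{\rm s}=0$. Part (ii) of Theorem \ref{main} gives $\varphi_{\tau(y,t)}-\mu\{c>y/t\}\to0$ uniformly in $y$. Now apply part (iii).
\end{proof}

The corresponding results for $t\to-\infty$ follow by applying these to $v^*(-y,-t)$.

\section{Conclusion}

The double and triple poles solutions of \cite{PC} with NZBCs belong to a family of globally regular solutions with poles of any order and number. This family exists on every strictly stable background. Up to a slow modulation determined by the trace formula, it attracts every solution with smooth, rapidly converging data, uniformly in space. Spectral singularities and the singular inner factor enter only through the phase and the norming constants. They create no additional localized wave, and no pole of order greater than one survives in a local long-time limit.

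The argument rests on compactness, so it gives no rate of convergence and does not describe the decaying radiation. The marginal background $\kappa=\frac12$ and zero boundary conditions are not treated here.

\end{document}
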